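\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\F}{\mathfrak F}
\newcommand{\D}{\mathcal D}
\newcommand{\rf}{\mathfrak r_f}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Even and odd orthogonal families without GRH]{One-level densities of even and odd orthogonal families without the Generalized Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandee, Li and Milinovich have shown, under GRH, that the even and the odd newforms of square-free level $q\asymp Q$ have the one-level densities predicted by Katz and Sarnak for Fourier support in $(-3,3)$. We prove their formula for the difference of the two densities unconditionally. For each density separately, we replace GRH by a zero-free half-plane for Dirichlet $L$-functions, which has recently been announced, together with an arbitrarily slow improvement of the classical zero-free region on $GL(2)$. Granted the first hypothesis, the second is necessary as well as sufficient for the formula to hold uniformly at bounded heights.
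\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the low-lying zeros of two families of automorphic $L$-functions. According to Katz and Sarnak \cite{KaSa}, such zeros should be distributed like eigenvalues of random matrices. When the test function has wide Fourier support, most of the evidence for this rests on the Generalized Riemann Hypothesis (GRH). We determine how much of GRH is really needed for one such result.

To be precise, fix an even weight $k\ge4$. Let $\mathcal H_k(q)$ be the set of normalized newforms of weight $k$ for $\Gamma_0(q)$, and let $\mathcal H_k^\pm(q)$ consist of those with root number $\varepsilon_f=\pm1$. We write the nontrivial zeros of $L(s,f)=\sum\lambda_f(n)n^{-s}$ as $\frac12+i\gamma_f$, where $\gamma_f$ need not be real. Let $\Phi$ be an even Schwartz function for which $\widehat\Phi(u)=\int\Phi(x)e^{-2\pi ixu}\,dx$ has compact support, so that $\Phi$ is entire. Fix $\Psi\in C_c^\infty(0,\infty)$ whose Mellin transform satisfies $\widetilde\Psi(2)\neq0$. For real $\tau$, put
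\[
\mathscr{OL}^\pm(Q,\tau)=\frac1{N^\pm(Q)}\sumb_q\Psi\Big(\frac qQ\Big)\sum_{f\in\mathcal H_k^\pm(q)}\sum_{\gamma_f}\Phi\Big(\frac{\gamma_f-\tau}{2\pi}\log Q\Big),
\]
where $\flat$ restricts to square-free $q$ and $N^\pm(Q)=\sum^\flat_q\Psi(q/Q)|\mathcal H_k^\pm(q)|$. With $W^+(x)=1+\frac{\sin2\pi x}{2\pi x}$ and $W^-(x)=1-\frac{\sin2\pi x}{2\pi x}+\delta(x)$, the prediction is that
\[
\mathscr E^\pm(Q,\tau):=\mathscr{OL}^\pm(Q,\tau)-\int_{-\infty}^\infty\Phi\Big(x-\frac{\tau\log Q}{2\pi}\Big)W^\pm(x)\,dx
\]
tends to $0$ as $Q\to\infty$. The case $\tau=0$ is the usual one-level density.

Under GRH, Iwaniec, Luo and Sarnak \cite{ILS} treated a single level with $\widehat\Phi$ supported in $(-2,2)$. Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$ by averaging over the level, with both signs taken together. Chandee, Li and Milinovich \cite[Theorem 1.1]{CLM} then proved that $\mathscr E^\pm(Q,0)\to0$ for support in $(-3,3)$. Their proof uses GRH for Dirichlet $L$-functions, for holomorphic and Maass forms, and for symmetric squares. Without GRH, Devin, Fiorilli and S\"odergren \cite{DFS} obtained supports strictly inside $(-2,2)$ for prime level, with both signs together. For Dirichlet $L$-functions, Drappeau, Pratt and Radziwi\l\l{} \cite{DPR} went slightly beyond $(-2,2)$.

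Let $\F$ be the set of all cuspidal newforms with trivial nebentypus, holomorphic or Maass. We write $q_f$ for the level of $f$ and $t_f$ for its spectral parameter, with $t_f=i(\ell-1)/2$ in weight $\ell$, and we put $C(f)=q_f(2+|t_f|)^2$. Consider the following two consequences of GRH.
\begin{itemize}
\item[(D)] There is a $\delta_0>0$ such that no Dirichlet $L$-function vanishes for $\tRe s>1-\delta_0$.
\item[(Z)] For every $K\ge1$, there are only finitely many $f\in\F$ for which $L(s,f)$ has a zero $\beta+i\gamma$ with $\beta\ge1-K/\log C(f)$ and $|\gamma|\le K$.
\end{itemize}
A proof of (D), with $\delta_0=1/8$, has been announced in the preprint \cite{OAI}. We nevertheless keep (D) as a hypothesis. At bounded heights it is known that $(1-\beta)\log C(f)\gg1$; see \cite[Chapter 5]{IK} and \cite{HR}. Hypothesis (Z) asks only that this quantity tend to infinity, however slowly.

\begin{thm}\label{thm:main}
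Assume \textup{(D)}, and let $\widehat\Phi$ be compactly supported in $(-3,3)$. Then $\mathscr E^\pm(Q,\tau)\ll1$, uniformly for bounded $\tau$. If \textup{(Z)} also holds, then $\mathscr E^\pm(Q,\tau)\to0$ uniformly for bounded $\tau$, and in particular
\[
\lim_{Q\to\infty}\mathscr{OL}^\pm(Q,0)=\int_{-\infty}^\infty\Phi(x)\,dx+\frac12\int_{-\infty}^\infty\widehat\Phi(x)\,dx\mp\frac12\int_{|x|>1}\widehat\Phi(x)\,dx .
\]
\end{thm}

Hypothesis (Z) cannot be weakened, even if one only wants to pass $(-2,2)$.

\begin{thm}\label{thm:converse}
Assume \textup{(D)}. Fix a sign and a number $\sigma_0>2$. Suppose that $\mathscr E^\pm(Q,\tau)\to0$ uniformly for bounded $\tau$, whenever $\widehat\Phi$ is compactly supported in $(-\sigma_0,\sigma_0)$. Then \textup{(Z)} holds.

If this is supposed only for $\tau=0$, then for every $K$ there are only finitely many $f\in\F$ for which $L(s,f)$ has a zero with $|s-1|\le K/\log C(f)$.
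\end{thm}

The part of the density which depends on the root number, and which is responsible for the range $(-3,3)$ in \cite{CLM}, needs no hypothesis at all.

\begin{thm}\label{thm:uncond}
Let $\widehat\Phi$ be compactly supported in $(-3,3)$. Unconditionally, and uniformly for bounded $\tau$, we have $\mathscr E^+(Q,\tau)-\mathscr E^-(Q,\tau)\ll1/\log Q$. In particular,
\[
\mathscr{OL}^+(Q,0)-\mathscr{OL}^-(Q,0)=-\int_{|x|>1}\widehat\Phi(x)\,dx+O\Big(\frac1{\log Q}\Big).
\]
If the support lies in $(-2,2)$, then $\mathscr E^\pm(Q,\tau)\ll1/\log Q$ for each sign.
\end{thm}

We do not enlarge the support in \cite{CLM}, and we do not remove every hypothesis for the individual signs. Theorem \ref{thm:converse} shows that, granted (D), doing the latter would improve the classical zero-free region on $GL(2)$.

\subsection{Outline of the proof}
As in \cite{ILS,CLM}, we first pass from newforms to truncated Petersson sums. Instead of GRH we use a zero density estimate. It rests on a large sieve inequality over all levels, which we deduce from Young's large sieve for rationals \cite{Y2}. The sum with the root number is then evaluated by Poisson summation in the level, a device also used by Cardi \cite{Ca} for murmurations.

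To the sum without the root number we apply the complementary level trick of \cite{BCL}, and we compute the weight of each newform on the dual side. Roughly speaking, the mean of $\lambda_f(p)$ over our family turns out to be
\[
-\frac1{2\sqrt p}\sum_{C(g)\le\sqrt p/Q}\lambda_g(p)+(\text{Eisenstein terms}).
\]
Thus one zero of one $L(s,g)$ within $O(1/\log Q)$ of $s=1$ is as large as the main term. The remaining zeros are controlled by a log-free zero density estimate.

\section{Notation and Preliminary Results}

As usual, $\epsilon>0$ is arbitrarily small and $A$ is arbitrarily large. The letter $B$ denotes an absolute constant, and $\eta'$ a positive constant depending on the fixed data. All four may change from line to line. The letters $p$ and $r$ denote primes, $\sigma=\tRe s$, and $\rho=\beta+i\gamma$ denotes a nontrivial zero. We put $e(x)=e^{2\pi ix}$, $\nu(n)=n\prod_{r\mid n}(1+1/r)$ and $\F(R)=\{f\in\F:C(f)\le R\}$ for $R\ge4$. We write $\chi_f$ for the principal character modulo $q_f$, and $N_f(\sigma,T)$ for the number of zeros of $L(s,f)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. By \cite{KiS}, the exponent $\theta=7/64$ is admissible towards the Ramanujan conjecture at every place.

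\subsection{Rankin--Selberg series}
Let $\D_f(s)=\sum\lambda_f(n)^2n^{-s}=\prod_r\D_{f,r}(s)$, and let $\rf$ be its residue at $s=1$. By \cite{Iw1,HL},
\begin{equation}\label{eq:RS}
\sum_{n\le x}\lambda_f(n)^2\ll xC(f)^\epsilon,\qquad C(f)^{-\epsilon}\ll\rf\ll C(f)^\epsilon .
\end{equation}
For $f\in\F(R)$ we put
\[
\varpi_f=\varpi_f(R)=\frac{\D_f(1+1/\log R)}{\rf\log R}.
\]

\begin{lem}\label{lem:mertens}
For $f\in\F(R)$ and fixed $0<\alpha\le1$, we have
\[
\frac1{\rf\log R}\sum_{h\le R^\alpha}\frac{\mu^2(h)\lambda_f(h)^2}h\gg_\alpha\varpi_f\gg1 .
\]
\end{lem}

\begin{proof}
For $\Pi$ cuspidal on $GL(2)$ or $GL(3)$ and $0<y\le1$, one has $-\frac{L'}L(1+y,\Pi\times\widetilde\Pi)\le1/y+O(\log C(\Pi))$, and this series has nonnegative coefficients \cite[Section 2]{ST}. Taking $\Pi=f$ gives $-\D_f'/\D_f(1+y)\le1/y+O(\log R)$, and integration gives $\varpi_f\gg1$. Taking $\Pi=\sym^2f$, or using $|\lambda_f(p)|\le2$ if $f$ is dihedral, gives
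\[
\sum_p\lambda_f(p)^4p^{-1-1/\log R}\log p\ll\log R .
\]
Let $y=R^{c\alpha^2}$ with $c$ small. By the last bound, $\D_f(1+1/\log R)\ll_\alpha\prod_{p\le y}(1+\lambda_f(p)^2/p)$. Give each square-free $h$ composed of primes $p\le y$ the weight $\lambda_f(h)^2/h$. By Cauchy's inequality, the mean of $\log h$ is $\ll(\log y\log R)^{1/2}$, so it is at most $\frac\alpha2\log R$. Hence the $h\le R^\alpha$ carry at least half of the total weight.
\end{proof}

\subsection{Orthogonality}
We use the basis of oldforms of Blomer and Mili\'cevi\'c \cite[Section 5]{BM}. Put
\[
a_r=1-\frac{\lambda_f(r)^2}{r(1+\chi_f(r)/r)^2},\qquad\text{so that}\qquad \D_{f,r}(1)^{-1}=a_r\Big(1-\frac{\chi_f(r)}{r^2}\Big).
\]
Define $\xi_d(e)$ for $e\mid d$, multiplicatively in the pair $(d,e)$, by
\begin{align*}
\big(\xi_r(r),\xi_r(1)\big)&=a_r^{-1/2}\Big(1,\frac{-\lambda_f(r)}{\sqrt r(1+\chi_f(r)/r)}\Big),\\
\big(\xi_{r^j}(r^j),\xi_{r^j}(r^{j-1}),\xi_{r^j}(r^{j-2})\big)&=\D_{f,r}(1)^{1/2}\Big(1,\frac{-\lambda_f(r)}{\sqrt r},\frac{\chi_f(r)}r\Big)\qquad(j\ge2),
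\end{align*}
the other values at prime powers being $0$. The forms with coefficients
\[
\lambda_f^{(d)}(n)=\sum_{e\mid(d,n)}\xi_d(e)\sqrt e\,\lambda_f(n/e),\qquad d\mid M/q_f,
\]
are an orthogonal basis of the old class of $f$ at level $M$, and they have the same norm as $f$. Let $b_f(d,m)=\lambda_f^{(d)}(1)\lambda_f^{(d)}(m^2)$.

\begin{lem}\label{lem:b}
The function $b_f(d,m)$ is multiplicative and vanishes unless $d$ is cube-free. We have
\[
b_f(r,1)=\frac{\lambda_f(r)^2}r+O(r^{-3/2}),\qquad b_f(r^2,1)\ll r^{-2},\qquad b_f(r^j,r^i)\ll r^{i/4},
\]
and $\sum_jb_f(r^j,r^i)=\D_{f,r}(1)\one_{i=0}$. In particular, uniformly for $\alpha>0$,
\begin{equation}\label{eq:bsum}
\sum_d|b_f(d,m)|d^{-\alpha}\ll m^{1/3}\D_f(1+\alpha).
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from the definitions, since $|\lambda_f(r^i)|\le(i+1)r^{i\theta}$ and $a_r\gg1$. The definitions also give
\[
\sum_{j\le2}\xi_{r^j}(1)\lambda_f^{(r^j)}(n)=\D_{f,r}(1)\big(\lambda_f(n)-\lambda_f(r)\lambda_f(n/r)+\chi_f(r)\lambda_f(n/r^2)\big),
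\]
which vanishes for $r\mid n$ by the Hecke relations.
\end{proof}

For $M>1$, let
\begin{align*}
\Delta_M^0(m,n)&=\one_{m=n}+2\pi i^{-k}\sum_{c\ge1}\frac{S(m,n;cM)}{cM}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{cM}\Big),\\
\Delta_M^1(m,n)&=2\pi\sum_{(c,M)=1}\frac{S(m\overline M,n;c)}{c\sqrt M}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{c\sqrt M}\Big).
\end{align*}
These are the geometric sides of Petersson's formula for the pairs of cusps $(\infty,\infty)$ and $(\infty,0)$; see \cite[Chapter 3]{Iw2}. By Cauchy's inequality on the spectral side and the large sieve for one level \cite[Chapter 7]{IK},
\begin{equation}\label{eq:trivPet}
\Delta_M^j(m,n)\ll(mnM)^\epsilon(1+m/M)^{1/2}(1+n/M)^{1/2}.
\end{equation}
The harmonic weight of $f$ at level $M$ is $12/((k-1)\nu(M)\rf)$. If $M=q_fd$, the Fricke involution takes $e^{k/2}f(ez)$ to $i^k\varepsilon_f(d/e)^{k/2}f(dz/e)$. In the basis above, Petersson's formula therefore reads as follows.

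\begin{lem}\label{lem:Pet}
For $(mn,M)=1$ and $j=0,1$, we have
\[
\frac{k-1}{12}M\Delta_M^j(m,n)=\sum_{q\mid M}\sum_{f\in\mathcal H_k(q)}c_f^j(M)\lambda_f(m)\lambda_f(n),
\]
where, with $d=M/q_f$,
\[
c_f^0(M)=\frac M{\nu(M)\rf}\sum_{d'\mid d}\xi_{d'}(1)^2,\qquad c_f^1(M)=\frac M{\nu(M)\rf}\,\varepsilon_f\,\xi_d(1)\xi_d(d).
\]
By Deligne's bound, $c_f^j(M)\ll M^\epsilon d^{-j/2}$.
\end{lem}

For small primes we use the trace formula with and without the Fricke involution \cite{SZ}, estimating the class numbers trivially. For square-free $q>1$ and $(n,q)=1$, it gives
\begin{equation}\label{eq:trace}
\sum_{f\in\mathcal H_k(q)}\varepsilon_f^j\lambda_f(n)=\one_{j=0,\,n=\square}\frac{(k-1)\phi(q)}{12\sqrt n}+O\big((n+q)^{1/2+\epsilon}\big).
\end{equation}
Consequently $N^\pm(Q)=N(Q)+O(Q^{3/2+\epsilon})$, where
\[
N(Q):=\frac{k-1}{24}\,\mathfrak c\,\widetilde\Psi(2)Q^2,\qquad\mathfrak c=\prod_r\Big(1-\frac2{r^2}+\frac1{r^3}\Big).
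\]

\subsection{An explicit formula}
Let $U$ be smooth and supported in $[P,2P]$, with $x^jU^{(j)}(x)\ll_jT^j$ for some $T\ge1$. The explicit formula gives
\begin{equation}\label{eq:explicit}
\sum_p\lambda_f(p)U(p)\log p=-\sum_\rho\widetilde U(\rho)+O\big(T^BP^{1/2}(PC(f))^\epsilon\big),
\end{equation}
where $\widetilde U(\rho)\ll P^\beta T^A(1+|\gamma|)^{-A}$. Here the squares of primes are bounded by \eqref{eq:RS}, and the higher powers by using $\theta<1/6$.

\section{Kuznetsov's formula}

An Eisenstein newform is a pair $f=(\chi,t)$, with $\chi$ primitive of conductor $q_\chi$ and $t$ real. It has $q_f=q_\chi^2$, $t_f=t$ and $\lambda_f(n)=\sum_{ab=n}\chi(a)\overline\chi(b)(a/b)^{it}$. Lemma \ref{lem:b} applies to it. So does \eqref{eq:explicit}, with the extra polar terms $\widetilde U(1+it)+\widetilde U(1-it)$ when $\chi=1$. The coefficients $\xi_d(e)$ also orthogonalize the old classes of Eisenstein series; see \cite[Section 8]{Y1} and \cite[Section 6]{PY}. Hence Kuznetsov's formula \cite[Lemma 10]{BM} takes the following form.

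\begin{lem}\label{lem:Kuz}
Let $\mathcal J_f=i^\ell J_{\ell-1}$ if $f$ is holomorphic of weight $\ell$, and $\mathcal J_f=i(J_{2it_f}-J_{-2it_f})/(2\sinh\pi t_f)$ otherwise. For $h\in C_c^\infty(0,\infty)$,
\[
\sum_{N\mid c}\frac{S(m,n;c)}ch\Big(\frac{4\pi\sqrt{mn}}c\Big)=\frac{12}{\pi\nu(N)}\int\Big(\int_0^\infty h(x)\mathcal J_f(x)\frac{dx}x\Big)\sum_{d:\,q_fd\mid N}\lambda_f^{(d)}(m)\lambda_f^{(d)}(n)\,df .
\]
The measure $df$ is independent of $N$ and gives mass $1/\rf$ to each $f\in\F$. On the Eisenstein newforms it is $w(\chi,t)\,dt$, where $0\le w(\chi,t)\ll C(f)^\epsilon$, and $w(1,t)$ is a constant multiple of $|\zeta(1+2it)|^{-2}$.
\end{lem}

We shall average this formula over $N$. For $\sigma<0$, a comparison of Euler products gives
\begin{equation}\label{eq:Z}
\sum_{N:\,n\mid N}\frac{N^s}{\nu(N)}=\mathcal Z(s)z_s(n),
\end{equation}
where
\[
\mathcal Z(s)=\zeta(1-s)\prod_r\Big(1-\frac{r^{s-1}}{r+1}\Big),\qquad z_s(n)=n^{s-1}\prod_{r\mid n}\frac r{r+1-r^{s-1}} .
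\]
Note that $|z_s(n)|\le n^{\sigma-1}$ for $\sigma\le1$, and that $z_1(n)=1$. Also, $\mathcal Z(s)$ is $\zeta(1-s)/\zeta(2-s)$ times an Euler product which converges absolutely for $\sigma<2$ and equals $\zeta(2)$ at $s=1$. For $-2\le\sigma<1$, put
\[
H_f(s)=i^{-k}\int_0^\infty J_{k-1}(x)\mathcal J_f(x)x^{s-1}\,dx .
\]
The integral converges absolutely because $k\ge4$.

\begin{lem}\label{lem:H}
For $-2\le\sigma<1$, the function $sH_f(s)\mathcal Z(s)$ is holomorphic and $\ll(1+|s|)^B(2+|t_f|)^{2\sigma-2}$. This also holds for $f=(1,t)$ with $|\tIm t|\le\theta$, where it is holomorphic in $t$. Near $s=1$, uniformly in $f$,
\[
H_f(s)\mathcal Z(s)=-\frac\pi{12}(2+|t_f|)^{2s-2}\big(1+O(|1-s|)\big).
\]
\end{lem}

\begin{proof}
The Weber--Schafheitlin integral \cite[Section 13.41]{Wa} and the reflection formula give, in all cases,
\[
H_f(s)=\frac{2^{s-1}}\pi\sin\Big(\frac{\pi s}2\Big)\Gamma(1-s)\prod_\pm\frac{\Gamma(\frac{k-1+s}2\pm it_f)}{\Gamma(\frac{k+1-s}2\pm it_f)} .
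\]
The pole of $\Gamma(1-s)$ is cancelled by $1/\zeta(2-s)$. The claims follow from Stirling's formula, after another reflection when $f$ is holomorphic of large weight.
\end{proof}

\section{A large sieve inequality}

Young \cite[Theorem 1.3]{Y2} proved that
\begin{equation}\label{eq:Young}
\sum_{q\le R}\ \sumstar_{\chi\bmod q}\Big|\sum_{\substack{0<|cd|\le N\\(c,d)=1}}\alpha_{c,d}\chi(c)\overline\chi(d)\Big|^2\ll(N+R^2)^{1+\epsilon}\sum|\alpha_{c,d}|^2,
\end{equation}
where $*$ restricts to primitive characters. We first restate this for the projective line $\mathbb P(q)$ over $\mathbb Z/q\mathbb Z$. Call a function $F$ on $\mathbb P(q)$ \emph{primitive} if, for every $r\mid q$, it sums to zero on each fibre of $\mathbb P(q)\to\mathbb P(q/r)$. Let $\|F\|^2$ be its mean square.

\begin{lem}\label{lem:P1}
Let $\mathcal R\subset\mathbb R^2$ be a parallelogram of area $N$ centred at $0$, and let $F_q$ be primitive on $\mathbb P(q)$ for each $q\le R$. Then
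\[
\sum_{(c,d)\in\mathcal R,\ \gcd(c,d)=1}\Big|\sum_{q\le R}F_q(c:d)\Big|^2\ll(N+R^2)^{1+\epsilon}\sum_{q\le R}\|F_q\|^2 .
\]
\end{lem}

\begin{proof}
The statement is invariant under $GL_2(\mathbb Z)$. By Minkowski reduction we may therefore suppose that $|cd|\ll N$ on $\mathcal R$. The points with $cd=0$ are acceptable, since $|F_q|^2\le\nu(q)\|F_q\|^2$.

For primitive $\chi\bmod q_0$, let $[\chi,e_1,e_2]$ be the function $\one_{e_1\mid c,\,e_2\mid d}\,\chi(c/e_1)\overline\chi(d/e_2)$. Suppose that $q=r^j$, and put $r'=r+\one_{j=1}$. Consider the functions $[\chi,e_1,e_2]$ with $q_0>1$, $(e_1,e_2)=1$ and $q_0e_1e_2=q$, together with
\[
\one_{r^j\mid c}-\frac1{r'}\one_{r^{j-1}\mid c}\qquad\text{and}\qquad\one_{r^j\mid d}-\frac1{r'}\one_{r^{j-1}\mid d}.
\]
They are primitive, and there are $\nu(q)-\nu(q/r)$ of them, which is the dimension of the space of primitive functions. They are orthogonal, except that for $j=1$ the last two have correlation $-1/r$. Their mean squares are $\asymp1/(e_1e_2)$ and $\asymp1/q$, respectively. Taking tensor products, we find for every $q$ that
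\[
F_q=\sum_{q_0e_1e_2h=q}\ \sumstar_{\chi\bmod q_0}g(\chi,e_1,e_2,h)[\chi,e_1,e_2],\qquad\sum\frac h{e_1e_2}|g(\chi,e_1,e_2,h)|^2\ll q^\epsilon\|F_q\|^2 .
\]
Now apply Cauchy's inequality to $e_1\mid c$, to $e_2\mid d$, and to $h$ with the weight $1/h$. For fixed $e_1,e_2,h$, the dual of \eqref{eq:Young} applies with $N/(e_1e_2)$ and $R/(e_1e_2)$, and the lemma follows.
\end{proof}

We transfer this to cusp forms by folding a horocyclic region onto a fundamental domain. For a single level this is a standard route to the large sieve; compare Venkatesh \cite{Ve}. Large sieves over varying levels go back to Duke and Kowalski \cite{DK}.

\begin{lem}\label{lem:LS}
We have $\displaystyle\sum_{f\in\F(R)}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(N+R^2)^{1+\epsilon}\sum_{n\le N}|a_n|^2$.
\end{lem}

\begin{proof}
We may restrict to $T\le2+|t_f|<2T$, so that $q_f\le R_1:=R/T^2$. Let $n(x)$ and $\bar n(u)$ be the upper and lower unipotent matrices, and let $a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. Fix a nonzero $W\in C_c^\infty(1,2)$. By the Kirillov model (see \cite[Section 2]{BH}), the representation generated by $f$ contains a smooth function $\phi_f$ on $\Gamma_0(q_f)\backslash SL_2(\mathbb R)$ with
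\[
\phi_f(n(x)a(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx).
\]
Its mean square is $\rf\int|W|^2\,dy/y$. By the Casimir equation, the right derivative $\phi_f'$ along $\bar n(u)$ has the same shape, with $W$ replaced by $-(2\pi iy)^{-1}(y^2W''+(\frac14+t_f^2)W)\ll T^2$.

Let $\phi=\sum_fc_f\phi_f$. By Parseval's identity in $x$ and Sobolev's inequality in $u$,
\begin{align*}
\sum_{n\le N}\Big|\sum_fc_f\lambda_f(n)\Big|^2&\ll\int_{1/N}^\infty\int_0^1|\phi(n(x)a(y))|^2\frac{dx\,dy}{y^2}\\
&\ll T^2\int_0^{T^{-2}}\!\!\int_{1/N}^\infty\int_0^1\big(|\phi|^2+T^{-4}|\phi'|^2\big)(n(x)a(y)\bar n(u))\frac{dx\,dy\,du}{y^2}.
\end{align*}
The last measure is Haar measure. The bottom row $y^{-1/2}(u,1)$ of the argument lies in a centred rectangle $\mathcal R$ of area $4N/T^2$. Hence the triple integral of $|\phi|^2$ is
\[
\ll\int_{SL_2(\mathbb Z)\backslash SL_2(\mathbb R)}\ \sum_{(c,d)\in\mathcal Rg^{-1},\ \gcd(c,d)=1}|\phi(\gamma_{c,d}\,g)|^2\,dg,
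\]
where $\gamma_{c,d}\in SL_2(\mathbb Z)$ has bottom row $(c,d)$. For fixed $g$, the sum $\sum_{q_f=q}c_f\phi_f(\gamma_{c,d}\,g)$ is a function $F_q$ on $\mathbb P(q)$. It is primitive because newforms have trace zero to each lower level. Distinct $\phi_f$ are orthogonal, so $\int\|F_q\|^2dg\ll R^\epsilon\sum_{q_f=q}|c_f|^2$. The same applies to $T^{-2}\phi'$. Lemma \ref{lem:P1} now gives the bound $(NR)^\epsilon T^2(N/T^2+R_1^2)\sum|c_f|^2$, and the lemma follows by duality.
\end{proof}

\section{Zero density estimates}

The first estimate follows Montgomery's method \cite[Chapter 12]{Mo}, with the eighth moment in place of the fourth. For Dirichlet $L$-functions, compare Heath-Brown \cite{HB}. Put $E(\sigma)=10(1-\sigma)/(3-\sigma)$. For $\frac12\le\sigma\le1$ we have
\begin{equation}\label{eq:E}
E(\sigma)\le2-\tfrac{16}5(\sigma-\tfrac12),\qquad E(\sigma)\le5(1-\sigma).
\end{equation}

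\begin{lem}\label{lem:ZD}
For $\frac12\le\sigma\le1$ and $T\ge1$, we have $\sum_{f\in\F(R)}N_f(\sigma,T)\ll T^BR^{E(\sigma)+\epsilon}$.
\end{lem}

\begin{proof}
We have $|\F(R)|\ll R^{2+\epsilon}$ by Lemma \ref{lem:LS}, and $N_f(\frac12,T)\ll T\log RT$. So we may assume that $T\le R$ and $\sigma\ge\frac12+1/\log R$, and it suffices to count the $f$ which have at least one such zero $\rho$.

Call $c_f(n)$ admissible if $c_f(n)=\sum_{ab^2=n}g(a,b)\chi_f(b)\lambda_f(a)$ with $g(a,b)\ll n^\epsilon$ independent of $f$. The coefficients of $L(s,f)$ and of $1/L(s,f)$ are admissible. Admissibility is preserved by truncation and, by the Hecke relations, by Dirichlet convolution. Cauchy's inequality in $b$ and Lemma \ref{lem:LS} give
\begin{equation}\label{eq:adm}
\sum_{f\in\F(R)}\Big|\sum_{n\le N}c_f(n)n^{-1/2-it}\Big|^2\ll(N+R^2)^{1+\epsilon}.
\end{equation}
The approximate functional equation has length $(R(1+|t|)^2)^{1/2+\epsilon}$. After separating variables by Mellin inversion, \eqref{eq:adm} gives $\sum_{f\in\F(R)}|L(\frac12+it,f)|^8\ll(1+|t|)^BR^{2+\epsilon}$.

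Let $M(s,f)$ be the series for $1/L(s,f)$ truncated at $R^2$. Write $LM=1+\sum_{n>R^2}c_f(n)n^{-s}$, and let $Y=R^{5/(3-\sigma)}\ge R^2$. Since $L(\rho,f)=0$,
\[
e^{-1/Y}+\sum_{n>R^2}\frac{c_f(n)}{n^\rho}e^{-n/Y}=\frac1{2\pi i}\int_{(1/2-\beta)}LM(\rho+w,f)Y^w\Gamma(w)\,dw .
\]
Hence either the sum or the integral is $\gg1$. In the first case, we bound the square of the sum by its mean over a disc of radius $1/\log R$ about $\rho$, and enlarge the disc to a rectangle independent of $f$. By \eqref{eq:adm}, applied dyadically, the number of such $f$ is $\ll TR^\epsilon Y^{2-2\sigma}$. In the second case,
\[
\int_{|t|\le T+\log^2R}|LM(\tfrac12+it,f)|\,dt\gg Y^{\sigma-1/2}/\log R .
\]
Since $\sum|LM|^{8/5}\le(\sum|L|^8)^{1/5}(\sum|M|^2)^{4/5}$, the number of such $f$ is $\ll T^BR^{2+\epsilon}Y^{-\frac85(\sigma-1/2)}$. Both bounds are $\ll T^BR^{E(\sigma)+\epsilon}$.
\end{proof}

Montgomery \cite[Theorem 12.2]{Mo} showed that the primitive characters of conductor at most $R_1$ have $\ll(R_1^2T_1)^{3(1-\sigma)+\epsilon}$ zeros with $\beta\ge\sigma$ and $|\gamma|\le T_1$. We apply this with $R_1=R^{1/2}$ and $T_1=R^{1/2}+T$. Together with Lemma \ref{lem:ZD}, it gives, over the whole spectrum,
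\begin{equation}\label{eq:ZDall}
\int_{C(f)\le R}N_f(\sigma,T)\,df\ll T^BR^{5(1-\sigma)+\epsilon}.
\end{equation}

We next remove the factor $R^\epsilon$. Log-free estimates for general families are given in \cite{KM,BTZ,PT}, but we need an exponent of at most $6$. We use Selberg's pseudo-characters, following Jutila \cite{Ju} and Kowalski and Michel \cite{KM}. The exponent stays small because Lemma \ref{lem:ZD} has already shown that few forms are involved.

\begin{lem}\label{lem:logfree}
For $\frac12\le\sigma\le1$ and $T\ge1$, we have $\sum_{f\in\F(R)}\varpi_fN_f(\sigma,T)\ll T^BR^{\frac{11}2(1-\sigma)}$.
\end{lem}

\begin{proof}
Let $\alpha>0$ be a small absolute constant, and let $\cL=\log R$. Since $\varpi_f\ll R^\epsilon$, Lemma \ref{lem:ZD} lets us assume that $1-\sigma\le\alpha$ and $T\le R^\alpha$. Each $L(s,f)$ has $O(1+(1-\sigma)\cL)$ zeros with $\beta\ge\sigma$ and with $\gamma$ in a given subinterval of $[-T,T]$ of length $1/\cL$ \cite[Section 3]{ST}. It therefore suffices to prove that
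\begin{equation}\label{eq:spaced}
\sum_{(f,\rho)\in\mathcal S}\varpi_f\ll R^{5.42(1-\sigma)}
\end{equation}
for any set $\mathcal S$ of the zeros in question in which the ordinates belonging to the same $f$ are $1/\cL$ apart. By Lemma \ref{lem:ZD}, $|\mathcal S|\ll R^{B\alpha}$.

For square-free $h\le R^\alpha$, let
\[
\psi_{f,h}(n)=\mu^2(n)\mu((n,h))\frac{(n,h)}{\sqrt h}\lambda_f\Big(\frac{nh}{(n,h)^2}\Big).
\]
The series $\sum\psi_{f,h}(n)\psi_{f',h'}(n)n^{-s}$ is $L(s,f\times f')$ times an Euler product. Since $4\theta<\frac12$, this product is holomorphic and $\ll R^{B\alpha}$ for $\tRe s\ge\frac34$. If $f=f'$ and $s=1$, the local factor of the series is $0$ at primes dividing exactly one of $h,h'$, and is $1+\lambda_f(p)^2/p$ at all other primes. So there is a pole only if $(f,h)=(f',h')$, and its residue is at most $\rf$. By convexity, $L(s,f\times f')\ll(R|s|)^{1/2+\epsilon}$ on $\tRe s=\frac34$.

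Let $w_1\ge0$ be smooth, supported in $[2.04,2.71]$, and equal to $1$ on $[2.05,2.7]$. For $(f,\rho),(f',\rho')\in\mathcal S$, Mellin inversion and a shift to $\tRe s=\frac34$ give
\begin{equation}\label{eq:gram}
\sum_n\frac{\psi_{f,h}(n)\psi_{f',h'}(n)}{(\rf\mathfrak r_{f'})^{1/2}\,n^{\rho+\overline{\rho'}-1}}w_1\Big(\frac{\log n}\cL\Big)\ll\frac{\one_{(f,h)=(f',h')}\,\cL R^{5.42(1-\sigma)}}{(1+|\gamma-\gamma'|\cL)^2}+R^{B\alpha-1/100}.
\end{equation}

Now put $z_1=R^{2.05}$, $z_2=R^{2.1}$, $Y=R^{2.7}$ and
\[
a(n)=\sum_{d\mid n,\ d\le z_2}\mu(d)\min\Big(1,\frac{\log(z_2/d)}{\log(z_2/z_1)}\Big).
\]
Then $a(1)=1$ and $a(n)=0$ for $1<n\le z_1$. By Graham's estimate \cite{Gr}, $\sum_{n\le Y}a(n)^2/n\ll1$. On opening $a(n)$ and using \eqref{eq:RS}, we see that $\sum a(n)\psi_{f,h}(n)n^{-s}$ is $L(s,f)$ times a function which is holomorphic and $\ll R^{B\alpha}z_2^{1/4}$ for $\tRe s\ge\frac34$. Let $w_2$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Since $L(\rho,f)=0$, a shift to $\tRe s=\frac34$ and the convexity bound give
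\[
\frac{\lambda_f(h)}{\sqrt h}+\sum_{z_1<n\le Y}\frac{a(n)w_2(n/Y)}{\sqrt n}\cdot\frac{\psi_{f,h}(n)}{n^{\rho-1/2}}\ll R^{B\alpha}\Big(\frac{z_2R^{1/2}}Y\Big)^{1/4}=R^{B\alpha-1/40}.
\]
We square this, divide by $\rf$, and sum over $\mathcal S$ and $h$. By duality, the sums over $n$ contribute at most $\sum_{n\le Y}a(n)^2/n$ times the largest absolute row sum of the matrix \eqref{eq:gram}. For small $\alpha$ we obtain
\[
\sum_{(f,\rho)\in\mathcal S}\frac1{\rf}\sum_{h\le R^\alpha}\frac{\mu^2(h)\lambda_f(h)^2}h\ll\cL R^{5.42(1-\sigma)}.
\]
Now \eqref{eq:spaced} follows from Lemma \ref{lem:mertens}.
\end{proof}

\section{Initial Setup for the Proofs of the Theorems}

From now on $\tau$ is bounded, and all estimates are uniform in $\tau$. For $j=0,1$, define
\[
\Sigma_j(U)=\frac1{N(Q)\log Q}\sumb_q\Psi\Big(\frac qQ\Big)\sum_{f\in\mathcal H_k(q)}\varepsilon_f^j\sum_p\frac{\lambda_f(p)\log p}{\sqrt p}U(p).
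\]
We shall take
\begin{equation}\label{eq:U}
U(x)=\varphi\Big(\frac{\log x}{\log Q}\Big)x^{-i\tau},\qquad\varphi\text{ smooth and supported in }[u_0,u_1]\subset[\tfrac12,3).
\end{equation}
By \eqref{eq:explicit}, Lemma \ref{lem:ZD} and \eqref{eq:E}, we have $\Sigma_j(U)\ll Q^\epsilon$. The theorems follow from the next two propositions.

\begin{prop}\label{prop:1}
Unconditionally, $\displaystyle\Sigma_1(U)=\int_1^\infty U(Q^u)\,du+O\Big(\frac1{\log Q}\Big)$.
\end{prop}

\begin{prop}\label{prop:0}
If $u_1<2$, then $\Sigma_0(U)\ll Q^{-\eta'}$ unconditionally. In general, let $R=Q^\varrho$, where $\varrho>0$ is fixed with $u_1<2+2\varrho$ and $\frac{11}2\varrho<u_0$. Assuming \textup{(D)}, we have
\[
\Sigma_0(U)=-\sum_{f\in\F(R)}\sum_\rho\frac1{\rf\log Q}\,\frac1{2\pi i}\int_{(1-1/\log R)}Q^{s-1}G_f(s)\,\widetilde U\Big(\rho-\frac{1+s}2\Big)ds+O(Q^{-\eta'}).
\]
Here $G_f(s)$ depends only on $f$, $k$ and $\Psi$. On the line of integration, uniformly in $f$,
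\begin{align}
G_f(s)&\ll\D_f(2-\sigma)(1+|s|)^{-A},\label{eq:G1}\\
G_f(s)&=-(1+o(1))\,C(f)^{s-1}\D_f(2-s)\qquad\text{if }|1-s|\le(\log R)^{-1/2}.\label{eq:G2}
\end{align}
\end{prop}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:uncond}}
Let $V(x)=\widehat\Phi(\log x/\log Q)\cos(\tau\log x)$. The explicit formula \cite[Section 4]{ILS} does not require GRH. For square-free $q\asymp Q$, it shows that the sum over $\gamma_f$ in $\mathscr{OL}^\pm$ equals
\[
\widehat\Phi(0)-\frac2{\log Q}\sum_p\Big(\frac{\lambda_f(p)}{\sqrt p}V(p)+\frac{\lambda_f(p^2)-1}pV(p^2)\Big)\log p+O\Big(\frac{1+\sum_{p\mid q}p^{-1}\log p}{\log Q}\Big).
\]
The error term is $O(1/\log Q)$ on average over $q$, and it lets us include or omit the primes $p\mid q$. By the prime number theorem, the term $-1$ contributes $\int_0^\infty V(Q^u)\,du+O(1/\log Q)$.

On average over either family, the terms $\lambda_f(p^2)$ with $p\le Q^{1/2}$ contribute $O(1/\log Q)$ by \eqref{eq:trace}. Those with $p\asymp P\in[Q^{1/2},Q^{3/2}]$ contribute $\ll Q^\epsilon(P^{-1/2}+P^{1/2}/Q)$ by Lemma \ref{lem:LS}. The terms $\lambda_f(p)$ with $p\le Q^{3/4}$ and $p\nmid q$ contribute $O(Q^{-1/8+\epsilon})$ by \eqref{eq:trace}.

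By a smooth partition of unity, the rest of $V$ is a finite sum of functions $U$ of the form \eqref{eq:U}, with shifts $\pm\tau$ and with $u_1-u_0\le\frac1{20}$. They contribute $-\frac{N(Q)}{N^\pm(Q)}\sum_U(\Sigma_0(U)\pm\Sigma_1(U))$. Proposition \ref{prop:1} now gives
\begin{equation}\label{eq:reduction}
\mathscr E^\pm(Q,\tau)=-\sum_U\Sigma_0(U)+O\Big(\frac1{\log Q}\Big).
\end{equation}
The sum on the right does not depend on the sign. With the first assertion of Proposition \ref{prop:0}, this proves Theorem \ref{thm:uncond}.

Now assume (D), and consider a piece with $2\le u_1<3$. Any $\varrho$ slightly larger than $u_1/2-1$ is admissible. On the line of integration,
\[
\widetilde U\Big(\rho-\frac{1+s}2\Big)\ll Q^{u_0(\beta-1)}\log Q\,\big(1+|\gamma-\tau-\tfrac12\tIm s|\log Q\big)^{-A}.
\]
Hence, by \eqref{eq:G1},
\[
\Sigma_0(U)\ll\sum_{f\in\F(R)}\varpi_f\sum_\rho\frac{Q^{u_0(\beta-1)}}{(1+|\gamma|)^A}+Q^{-\eta'}.
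\]
Since $\frac{11}2\varrho<u_0$, Lemma \ref{lem:logfree} shows that this is $O(1)$. It also shows that the zeros outside the box $(1-\beta)\log R\le K$, $|\gamma|\le K$ contribute $O(1/K)$. Under (Z) this box contains no zeros once $Q$ is large, because the finitely many exceptional $L(s,f)$ do not vanish on $\tRe s=1$. As $K$ is arbitrary, Theorem \ref{thm:main} follows. \qed

\section{Truncation of the sums $\Sigma_0$ and $\Sigma_1$}

Fix $0<\delta\le1$ with $u_1\le3-\delta$. Let $X=Q^\eta$, where $\eta>0$ is sufficiently small in terms of the fixed data. Put
\begin{gather*}
\mu_0(L)=\mu(L),\qquad\mu_1(L)=\frac{\mu^2(L)\sqrt L}{\nu(L)},\qquad\mathfrak s(M)=\sum_{a^2\mid M,\ a\le X^2}\mu(a),\\
\Psi_0(x)=\Psi(x/Q)-X\Psi(Xx/Q),\qquad\Psi_1(x)=\Psi(x/Q).
\end{gather*}
The second term of $\Psi_0$ adds few forms to the family, but it gives $\Psi_0$ integral zero. This suppresses the oldforms of small level. Define
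\begin{equation}\label{eq:A}
\mathcal A_j(p)=\frac{k-1}{12}\sum_{L,m\le X}\frac{\mu_j(L)}m\sum_{(M,Lm)=1}\mathfrak s(M)M\Psi_j(LM)\Delta_M^j(m^2,pL^j).
\end{equation}
We note that
\begin{equation}\label{eq:kappa}
\mathfrak s(M)\one_{(M,Lm)=1}=\sum_{D\mid M}\kappa(D),
\end{equation}
where $\kappa(a^2b)=\mu(a)\mu(b)$ for $a\le X^2$, $(a,Lm)=1$, $b\mid Lm$, and $\kappa$ vanishes elsewhere.

\begin{lem}\label{lem:trunc}
Unconditionally, $\displaystyle\Sigma_j(U)=\frac1{N(Q)\log Q}\sum_p\frac{\log p}{\sqrt p}U(p)\mathcal A_j(p)+O(Q^{-\eta'})$.
\end{lem}

\begin{proof}
Here $f$ runs over the newforms of weight $k$ and level $O(Q)$. We apply Lemma \ref{lem:Pet}, using \eqref{eq:trivPet} for the $O(Q/p)$ values of $M$ divisible by $p$. For $p\ge Q^{1/2}$ this gives $\mathcal A_j(p)=\sum_fW_j(f)\lambda_f(p)+O(X^BQ^2/p)$, where
\[
W_j(f)=\sum_{L,m\le X}\frac{\mu_j(L)\lambda_f(L^j)\lambda_f(m^2)}m\sum_{q_f\mid M,\ (M,Lm)=1}\mathfrak s(M)\Psi_j(LM)c_f^j(M).
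\]
The error term is acceptable. Let $\mathcal E_j(f)=W_j(f)-\mu^2(q_f)\Psi(q_f/Q)\varepsilon_f^j$. We claim that
\begin{equation}\label{eq:claims}
\sum_f|\mathcal E_j(f)|\ll\frac{Q^{2+\epsilon}}{X^{1/2}},\qquad\mathcal E_j(f)\ll Q^\epsilon\min\Big(\frac Q{q_f},\,X^B\Big(\frac Q{q_f}\Big)^{1/2}\Big).
\end{equation}

\emph{The first bound.} There are $O(M)$ forms with $q_f\mid M$. At a total cost of $O(Q^{2+\epsilon}/X)$ we may therefore replace $\Psi_j$ by $\Psi_1$, replace $\mathfrak s$ by $\mu^2$, and drop the condition $L\le X$. Let $Z_M(f)$ be the value at $s=1$ of $\sum_{(m,M)=1}\lambda_f(m^2)m^{-s}$. For square-free $M=q_fd$, the Euler products give
\[
c_f^0(M)Z_M(f)=1,\qquad c_f^1(M)Z_M(f)=\varepsilon_f\,\mu(d)\mu_1(d)\lambda_f(d).
\]
If we replace the sum over $m\le X$ by $Z_M(f)$, then M\"obius inversion over $Ld=q/q_f$ leaves exactly $\mu^2(q_f)\Psi(q_f/Q)\varepsilon_f^j$. This is the identity behind \cite[Proposition 2.11]{ILS}.

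It remains to estimate the tail in $m$. The series is $L(s,\sym^2f)/\zeta(2s)$ with the factors at $M$ removed. With $Y=Q^{3/2}$, the convexity bound on $\sigma=\frac12+\epsilon$ shows that the tail is
\[
\sum_{e\mid M}\mu(e)T_e(f)+O(Q^{-1/4+\epsilon}),\qquad T_e(f)=\sum_{e\mid m}\frac{\lambda_f(m^2)}m\big(\exp(-m/Y)-\one_{m\le X}\big).
\]
By Lemma \ref{lem:LS}, $\sum_e\sum_{q_f\asymp R}|T_e(f)|^2\ll Q^\epsilon(Y+R^2/X)$. Each such $f$ occurs for $O(Q^{1+\epsilon}/R)$ pairs $(L,M)$. By Cauchy's inequality, the tails contribute $\ll Q^{1+\epsilon}(Y+Q^2/X)^{1/2}$, as required.

\emph{The second bound.} Lemma \ref{lem:Pet} gives $W_j(f)\ll Q^\epsilon(Q/q_f)^{1-j/2}$ at once. It is then enough to show that $W_0(f)\ll X^BQ^\epsilon$. We insert \eqref{eq:kappa} and the definition of $c_f^0$. With $n=[D,q_fd']$, the sum over $M$ becomes, by \eqref{eq:Z},
\[
\sum_{n\mid M}\frac M{\nu(M)}\Psi_0(LM)=\frac1{2\pi i}\int_{(2)}\widetilde\Psi(s)\Big(\frac QL\Big)^s(1-X^{1-s})\mathcal Z(1-s)z_{1-s}(n)\,ds .
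\]
There is no pole at $s=1$, and a shift to $\sigma=\epsilon$ gives $O(XQ^\epsilon)$. Since $\sum_{d'\ll Q}\xi_{d'}(1)^2\ll Q^\epsilon$, this proves \eqref{eq:claims}.

\emph{Conclusion.} By \eqref{eq:explicit}, it suffices to show that
\[
\sum_f|\mathcal E_j(f)|\Big(1+\sum_{\beta\ge1/2}\frac{Q^{(3-\delta)(\beta-1/2)}}{(1+|\gamma|)^A}\Big)\ll Q^{2-\eta'}.
\]
The first bound in \eqref{eq:claims} handles the term $1$ and the zeros with $\beta\le\frac12+\frac\eta{12}$. For $\sigma\ge\frac12+\frac\eta{12}$, Lemma \ref{lem:ZD} shows that the terms with $q_f\asymp R$ and $\sigma\le\beta\le\sigma+1/\log Q$ contribute
\[
\ll Q^\epsilon\min\big(Q/R,\,X^B(Q/R)^{1/2}\big)R^{E(\sigma)}Q^{(3-\delta)(\sigma-1/2)}.
\]
If $\sigma\le\frac79$, then $E(\sigma)\ge1$, and by \eqref{eq:E} this is $\ll Q^{2-\eta/60+\epsilon}$. If $\sigma>\frac79$, it is
\[
\ll X^BQ^{\max(E(\sigma),1/2)+(3-\delta)(\sigma-1/2)+\epsilon}\ll X^BQ^{2+\epsilon}(Q^{-1/18}+Q^{-\delta/2}).\qedhere
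\]
\end{proof}

\section{Proof of Proposition \ref{prop:1} - Evaluating $\Sigma_1$}

Put $y=\sqrt{p/Q}\le Q^{1-\delta/2}$ and $C_0=Q^{1-\delta/4}$. By \eqref{eq:A},
\begin{multline*}
\mathcal A_1(p)=\frac{\pi(k-1)}6\sum_{L,m\le X}\frac{\mu^2(L)}{\nu(L)m}\sum_{c\ge1}\frac1c\sum_{(M,Lmc)=1}\mathfrak s(M)S(m^2\overline M,pL;c)\\
\times\sqrt{LM}\,\Psi\Big(\frac{LM}Q\Big)J_{k-1}\Big(\frac{4\pi m\sqrt{pL}}{c\sqrt M}\Big).
\end{multline*}
Since $J_{k-1}(x)\ll x^3$, the terms with $p\mid c$ contribute $O(X^Bp^{-3/2})$, both here and in the main term below. We may therefore omit or restore them at will.

\subsection{Big $c$}
Let $p\asymp P$ and $C<c\le2C$, where $C\ge C_0$. For $p\nmid c$,
\[
S(m^2\overline M,pL;c)=\frac1{\phi(c)}\sum_{\chi\bmod c}g_\chi(m^2)g_\chi(L)\chi(M)\overline\chi(p),\qquad g_\chi(n)=\sum_{a\bmod c}\chi(a)e\Big(\frac{an}c\Big).
\]
The product of Gauss sums is $\ll X^Bq_\chi$, where $q_\chi$ is the conductor of $\chi$. The argument of the Bessel function is $O(1)$, so its power series separates $p$ from $M$ and supplies a factor $X^B(y/C)^3$. Trivial estimation shows that the principal characters contribute $\ll X^BQ^2(y/C)^4$ to $\sum_pp^{-1/2}U(p)\mathcal A_1(p)\log p$.

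For the other characters, we open $\mathfrak s(M)$ and apply the P\'olya--Vinogradov inequality. The sum over $M$ is then $\ll X^BC^\epsilon(Qq_\chi)^{1/2}$. For the sum over $p$ we use Vaughan's theorem \cite[Chapter 28]{Da},
\[
\sum_{q\le2C}\ \sumstar_{\chi\bmod q}\max_{x\le2P}\Big|\sum_{n\le x}\Lambda(n)\chi(n)\Big|\ll(PC)^\epsilon(P+P^{5/6}C+P^{1/2}C^2)\ll P^{1/2}C^{2+\epsilon},
\]
where the last step holds because $P\ll C^3$. Each primitive character arises from $O(C/q_\chi)$ moduli $c$. Hence these characters contribute $\ll X^B(y/C)^3Q^{1/2}C^{3/2+\epsilon}$. Summing over dyadic $C$ and $P$, we obtain $O(X^BQ^{2-\delta})$ in all, which is acceptable.

\subsection{Small $c$}
For $c\le C_0$, we open $\mathfrak s(M)$, write $M=a^2M'$, and apply Poisson summation to $M'$ modulo $Lmc$. The sum has length $Q/(La^2)$, and each logarithmic derivative of the weight costs $O(1+mLy/c)$. Since
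\[
Lmc\,(1+mLy/c)\ll X^BQ^{-\delta/4}\cdot Q/(La^2),
\]
the nonzero frequencies contribute $O(Q^{-A})$. In the zero frequency, the Kloosterman sum is replaced by its mean $S(m^2,0;c)S(L,0;c)/\phi(c)$, and the density of the integers $M$ is
\[
\frac{\phi(Lmc)}{Lmc}\sum_{a\le X^2,\ (a,Lmc)=1}\frac{\mu(a)}{a^2}=\frac{Lmc}{\zeta(2)\nu(Lmc)}+O(X^{-2}).
\]
The integral over $M$ is $L^{-1}Q^{3/2}F(mLy/c)$, where
\[
F(x)=\int_0^\infty\sqrt u\,\Psi(u)J_{k-1}\Big(\frac{4\pi x}{\sqrt u}\Big)du .
\]
Integration by parts gives $x^jF^{(j)}(x)\ll\min(x^3,x^{-A})$, and $\widetilde F(1)=\widetilde\Psi(2)/4\pi$.

We have $|S(m^2,0;c)S(L,0;c)|\le m^2L$ and $\sum_c|F(x/c)|/(c\phi(c))\ll1/x$. So we may drop the term $O(X^{-2})$ and extend the sum to all $c$, with an error $O(Q^{2-\eta'}p^{-1/2})$. What remains is
\begin{equation}\label{eq:main1}
\frac{\pi(k-1)Q^{3/2}}6\sum_{L,m\le X}\frac{\mu^2(L)}{\nu(L)Lm}\frac1{2\pi i}\int_{(3/4)}\widetilde F(w)(mLy)^{-w}\mathcal Y_{L,m}(2-w)\,dw,
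\end{equation}
where
\begin{align*}
\mathcal Y_{L,m}(z)&=\sum_c\frac{S(m^2,0;c)S(L,0;c)}{c^{z-1}\phi(c)}\frac{Lmc}{\zeta(2)\nu(Lmc)}\\
&=\prod_{r\nmid Lm}(1-r^{-2}+r^{-z})\prod_{r\mid Lm}(1-r^{-1})(1-r^{1-z})\prod_{r\mid(L,m)}(1+r^{2-z}).
\end{align*}
For $\tRe z\ge\frac34$, the quotient $\mathcal Y_{L,m}(z)/\zeta(z)$ is holomorphic and $\ll L(Lm)^{1/4+\epsilon}$. At $z=1$ it equals $\mathfrak c\,\one_{L=m=1}$, as in \cite{CLM}. If $y\le1$ we estimate \eqref{eq:main1} as it stands. If $y>1$ we move to $\tRe w=\frac54$ and cross the pole at $w=1$. On both lines the sums over $L$ and $m$ converge absolutely. Thus \eqref{eq:main1} equals
\[
\frac{N(Q)}{\sqrt p}\Big(\one_{p>Q}+O\big(\min(y,1/y)^{1/4}\big)\Big).
\]
Proposition \ref{prop:1} now follows from Lemma \ref{lem:trunc} and the prime number theorem. \qed

\section{Proof of Proposition \ref{prop:0} - Evaluating $\Sigma_0$}

\subsection{Switching the level}
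We insert \eqref{eq:kappa} into \eqref{eq:A}. The function $\omega(M)=M\Psi_0(LM)$ has Mellin transform $\widetilde\omega(s)=(Q/L)^{1+s}(1-X^{-s})\widetilde\Psi(1+s)$. Following \cite{BCL}, we fix $c$ in $\Delta_M^0(m^2,p)$ and sum over the multiples $M$ of $D$. This sum is given by Lemma \ref{lem:Kuz} with $N=cD$ and $h(x)=J_{k-1}(x)\omega(4\pi m\sqrt p/(cx))$. We then apply Mellin inversion to $\omega$ and sum over $c$ by \eqref{eq:Z}. The result is
\begin{multline*}
\sum_{D\mid M}\omega(M)\Delta_M^0(m^2,p)=\frac{24}{2\pi i}\int_{(-2)}\frac{\widetilde\omega(s)\mathcal Z(s)}{(4\pi mD\sqrt p)^s}\\
\times\int H_f(s)\sum_d\lambda_f^{(d)}(m^2)\lambda_f^{(d)}(p)\,z_s([D,q_fd])\,df\,ds .
\end{multline*}
Everything converges absolutely, since $H_f(s)z_s([D,q_fd])\ll|s|^B(dC(f))^{-3}$ on this line.

If $p\nmid d$, then $\lambda_f^{(d)}(m^2)\lambda_f^{(d)}(p)=b_f(d,m)\lambda_f(p)$. If $d=p^id'$ with $i\ge1$ and $p\nmid d'$, then both sides are $\ll p^\theta|b_f(d',m)|$, because $p\nmid m$. We may therefore use the identity for all $d$, with an error $O(X^BQ^{-1}p^{\theta-2})$ in $\mathcal A_0(p)$. By Lemma \ref{lem:trunc},
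\begin{equation}\label{eq:dual}
\Sigma_0(U)=\frac1{\log Q}\int\frac1{2\pi i}\int_{(-2)}Q^{s-1}G_{f,X}(s)\sum_p\frac{\lambda_f(p)\log p}{p^{(1+s)/2}}U(p)\,ds\,df+O(Q^{-\eta'}),
\end{equation}
where
\begin{align*}
G_{f,X}(s)&=\frac{48\,\widetilde\Psi(1+s)}{\mathfrak c\,\widetilde\Psi(2)(4\pi)^s}(1-X^{-s})H_f(s)\mathcal Z(s)K_{f,X}(s),\\
K_{f,X}(s)&=\sum_{L,m\le X}\sum_D\frac{\mu(L)\kappa(D)}{(Lm)^{1+s}D^s}\sum_db_f(d,m)z_s([D,q_fd]).
\end{align*}
By Lemma \ref{lem:H} and \eqref{eq:bsum}, $G_{f,X}$ is holomorphic for $-2\le\sigma<1$, and
\begin{equation}\label{eq:Gbound}
G_{f,X}(s)\ll X^BC(f)^{\sigma-1}\D_f(2-\sigma)(1+|s|)^{-A}.
\end{equation}
For $\sigma\ge\frac34$ the sums over $L,m,D$ converge absolutely, so the factor $X^B$ may be omitted. In this range we define $G_f$ and $K_f$ by letting $X\to\infty$. Then \eqref{eq:G1} holds, and $G_f-G_{f,X}$ satisfies \eqref{eq:Gbound} with $X^{-1/4}$ in place of $X^B$.

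\subsection{The weight near $s=1$}
We have $K_f(s)=\prod_rK_{f,r}(s)$. Suppose that $r^a\,\|\,q_f$. By Lemma \ref{lem:b}, the quotient
\[
\frac{K_{f,r}(s)}{z_s(r^a)\D_{f,r}(2-s)}
\]
is holomorphic and equal to $1+O(r^{-5/4})$ for $|s-1|\le\frac1{100}$, uniformly in $f$. At $s=1$ we have $z_s=1$, so the identity in Lemma \ref{lem:b} leaves only $m=1$. The quotient is then $(1-r^{-2})-r^{-2}(1-r^{-1})$, which is the local factor of $\mathfrak c$. Hence
\[
K_f(s)=\big(\mathfrak c+O(|1-s|)\big)z_s(q_f)\D_f(2-s).
\]
In the range of \eqref{eq:G2} we have $z_s(q_f)=(1+o(1))q_f^{s-1}$, since $\sum_{r\mid q_f}r^{-1}\log r\ll\log\log R$. Together with Lemma \ref{lem:H}, this proves \eqref{eq:G2}.

\subsection{Large conductors}
Let $P_i=Q^{u_i}$. Write $\Pi_f(s)$ for the sum over $p$ in \eqref{eq:dual}, with the polar terms $\widetilde U(\frac{1-s}2\pm it)$ removed if $f=(1,t)$. By \eqref{eq:explicit} and \eqref{eq:ZDall}, for $-2\le\sigma\le1$,
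\begin{equation}\label{eq:Pi}
\int_{C(f)\le R'}|\Pi_f(s)|\,df\ll(1+|s|)^B(QR')^\epsilon P_1^{(1-\sigma)/2}\big(1+R'^{5/2}P_0^{-1/2}\big).
\end{equation}
We use this and \eqref{eq:Gbound} on $\sigma=-2$, for dyadic $R'\ge R$. Since $R^5\le P_0$, the terms $\Pi_f$ with $C(f)>R$ contribute
\[
\ll X^BQ^\epsilon\Big(\frac{\sqrt{P_1}}{QR}\Big)^3\ll Q^{-\eta'}.
\]
If $u_1<2$, we may take $R=1$ in this estimate, and the polar terms satisfy the same bound trivially. This proves the first assertion of the proposition. From now on we assume (D).

\subsection{The polar terms}
By the symmetry $t\mapsto-t$, their contribution is a constant multiple of
\[
\frac1{\log Q}\int_{-\infty}^\infty\int_{(-2)}\frac{Q^{s-1}G_{(1,t),X}(s)}{\zeta(1+2it)\zeta(1-2it)}\,\widetilde U\Big(\frac{1-s}2+it\Big)ds\,dt .
\]
The integrand decays rapidly in both variables. Let $y=\frac14\min(\delta_0,\frac15)$. The coefficients $b_{(1,t)}(d,m)$ are rational functions of the $r^{it}$, with denominators $a_r$. For $|\tIm t|\le y$ they are holomorphic and satisfy the pointwise bounds of Lemma \ref{lem:b}. Hence \eqref{eq:Gbound} remains valid for $\sigma<1-2y$, with $\zeta(2-\sigma-2y)^4$ in place of $\D_f(2-\sigma)$.

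We move $s$ to $\sigma=1-2y-\epsilon$, and then $t$ to $\tIm t=y$. By (D) we meet no poles, and the reciprocals of the zeta functions grow at most polynomially. The argument of $\widetilde U$ now has real part $\epsilon/2$, so the contribution is $\ll Q^{-2y+\epsilon}$.

\subsection{Small conductors}
For $C(f)\le R$ we move to $\sigma=1-1/\log R$. By \eqref{eq:Pi}, replacing $G_{f,X}$ by $G_f$ costs $O(Q^\epsilon X^{-1/4})$. We then insert \eqref{eq:explicit}. Its error terms contribute $\ll Q^\epsilon R^2P_0^{-1/2}$. By \eqref{eq:ZDall} and (D), the zeros belonging to Eisenstein newforms contribute $\ll Q^\epsilon(R^5/P_0)^{\min(\delta_0,1/2)}$. All of these are $O(Q^{-\eta'})$, and the zeros belonging to cusp forms give the stated sum. \qed

\section{Proof of Theorem \ref{thm:converse}}

Suppose that one of the two conclusions fails. Then there are distinct $f_j\in\F$ with zeros $\rho_j$, and bounded real numbers $\tau_j$, such that $(\rho_j-1-i\tau_j)\cL_j$ is bounded, where $\cL_j=\log C(f_j)\to\infty$. Here $\tau_j=\tIm\rho_j$ for the first assertion, and $\tau_j=0$ for the second. Passing to a subsequence, we may assume that $(\rho_j-1-i\tau_j)\cL_j\to z_0$.

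Fix a smooth $\varphi_0\ge0$, supported in $[1,5]$ and equal to $1$ on $[2,4]$. Put $\varphi_1(v)=\varphi_0(v)e^{-vz_0}$. Let $a_0\ge10$ satisfy $2+5/a_0<\sigma_0$. For each fixed $a\ge a_0$, we take
\[
\widehat\Phi(u)=\varphi_1(a(|u|-2)),\qquad Q=e^{a\cL_j},\qquad R=e^{3\cL_j},\qquad\tau=\tau_j .
\]
By linearity, the hypothesis applies to complex-valued $\Phi$. It combines with \eqref{eq:reduction} and Proposition \ref{prop:0} to give
\begin{equation}\label{eq:Fj}
\lim_{j\to\infty}\sum_\pm\sum_{f\in\F(R)}\sum_\rho c_j(f,z)e^{2az}=0,\qquad z=(\rho-1\mp i\tau_j)\cL_j,
\end{equation}
where
\[
c_j(f,z)=-\frac1{\rf}\,\frac1{2\pi i}\int_{(1-1/\log R)}G_f(s)\int\varphi_1(v)e^{vz+v\cL_j(1-s)/2}\,dv\,ds .
\]
The coefficients $c_j(f,z)$ do not depend on $a$. By \eqref{eq:G1}, they are $\ll\varpi_f(1+|\gamma|)^{-A}$. If $z$ stays bounded, then \eqref{eq:G2} and Fourier inversion give
\begin{equation}\label{eq:cj}
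c_j(f,z)=\frac2{\rf\cL_j}\sum_n\frac{\lambda_f(n)^2}n\varphi_0(v_n)e^{v_n(z-z_0)}+o(\varpi_f),\qquad v_n=\frac{2\log(nC(f))}{\cL_j}.
\end{equation}

Let $\mathfrak m_j$ be the complex measure which places mass $c_j(f,z)$ at each point $z$ in \eqref{eq:Fj}. By Lemma \ref{lem:logfree}, its total variation on $\tRe z\ge-x$ is $O(e^{17x})$ for $x\ge0$. Since $\varpi_f\gg1$, the same lemma shows that there are $O(e^{17x})$ terms with $\tRe z\ge-x$ and $|\gamma|\le|\tau_j|+1$, and that $\varpi_f\ll_x1$ for these terms. After passing to a subsequence, $\mathfrak m_j$ therefore converges vaguely to a discrete measure $\mathfrak m$ with finitely many atoms in each right half-plane.

Let $\psi\in C_c^\infty(a_0,\infty)$. The sums in \eqref{eq:Fj} are uniformly bounded, so we may integrate \eqref{eq:Fj} against $\psi(a)$. Since $\int\psi(a)e^{2az}\,da\ll e^{2a_0\tRe z}/(1+|z|)$, we may then pass to the vague limit. As $\psi$ is arbitrary,
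\[
\int e^{2az}\,d\mathfrak m(z)=0\qquad(a>a_0).
\]
This forces $\mathfrak m=0$. Indeed, the atoms of largest real part would otherwise give a nonzero trigonometric polynomial which tends to $0$ as $a\to\infty$.

On the other hand, $\mathfrak m(\{z_0\})$ is the limit of a sum of boundedly many coefficients $c_j(f,z)$ with $z\to z_0$. By \eqref{eq:cj}, each of these is a nonnegative number plus $o(1)$. For $f=f_j$ we have $v_n\in[2,4]$ whenever $n\le C(f_j)$, so that number is $\gg1$ by Lemma \ref{lem:mertens}. Hence $\mathfrak m(\{z_0\})>0$, a contradiction. \qed

\end{document}
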